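\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\barm}{{\overline{m}}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}

\newenvironment{proof}[1][]{\begin{trivlist}\item[\hskip\labelsep
\emph{Proof#1.}]}{\hfill$\square$\end{trivlist}}

\title{A short proof that Artin HNN-extensions\\
  virtually embed in Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Hsu and Leary proved that an HNN-extension of an Artin or Coxeter
  group, along a label-preserving bijection between sets of standard
  generators, virtually embeds in a group of the same kind as its
  base.  We give a short proof that covers both cases at once.  It
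  works for any finite number of stable letters, and so also answers
  the question with which their paper ends.
\end{abstract}

\section{Results}

By an {\sl Artin system} we mean a finite set $S$ in which each pair
of distinct elements $r,s$ carries a label
$m(r,s)=m(s,r)\in\set{2,3,\ldots,\infty}$.  We write $L(S)$ for the
set of labels that occur, and call $S$ {\sl right-angled} if
$L(S)\subseteq\set{2,\infty}$.  A subset of $S$, with the inherited
labels, is a {\sl subsystem}.  The {\sl Artin group} $A(S)$ is
generated by $S$, subject to a relation
\[
  rsr\cdots=srs\cdots\qquad\text{($m(r,s)$ letters on each side)}
\]
for each pair with a finite label.  Adding the relations $s^2=1$
($s\in S$) gives the {\sl Coxeter group} $W(S)$.  Throughout, $X$
stands for either one of the letters $A$ and $W$.

A {\sl partial automorphism} of $S$ is a label-preserving bijection
between two subsets of $S$, and an {\sl automorphism} is one defined
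on all of $S$.  If a group $P$ acts on $S$ (always by automorphisms),
we may form $X(S)\rtimes P$, in which $psp^{-1}=p(s)$.  Partial
automorphisms $\phi_1,\ldots,\phi_n$ with domains $S_1,\ldots,S_n$
define the {\sl Artin} or {\sl Coxeter HNN-extension}
\begin{equation}\label{eq:G}
  G=\gen{X(S),t_1,\ldots,t_n \mid
    t_i^{-1}st_i=\phi_i(s)\quad(1\le i\le n,\ s\in S_i)}.
\end{equation}
Our aim is a short proof of the following theorem of Hsu and Leary
\cite[Thm.~1]{hsuleary}.

\begin{theorem}\label{main}
  Let $G$ be as in \eqref{eq:G}, with $n=1$.  There is an Artin system
  $U$ with $L(U)=L(S)\cup\set{2,\infty}$ such that a finite index
  subgroup of $G$ embeds in $X(U)$.  In particular, $U$ is
  right-angled whenever $S$ is.
\end{theorem}

The idea is to extend the partial automorphism to an automorphism
$\sigma$ of a larger system, which can be done by a formula.  Once
$\sigma$ has been adjoined to the group, the stable letter $t$ can be
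traded for $t\sigma$, whose defining relations are just commutations.
Repeating the argument for each stable letter gives more.

\begin{theorem}\label{multi}
  Let $G$ be as in \eqref{eq:G}, with $n$ arbitrary.  There are an
  Artin system $U$ with $L(U)=L(S)\cup\set{2,\infty}$ and a finite
  group $P$ acting on $U$ such that $G$ embeds in $X(U)\rtimes P$.
\end{theorem}

This answers the question in \cite[\S3]{hsuleary}, for both Artin and
Coxeter groups.

\begin{corollary}\label{graphs}
  Let $G$ be the fundamental group of a finite connected graph of
  groups with vertex groups $X(S_v)$, edge groups $X(S_e)$, and
  attaching maps induced by label-preserving injections.  Then a finite
  index subgroup of $G$ embeds in some $X(U)$ with
  $L(U)=\set{2,\infty}\cup\bigcup_v L(S_v)$.
\end{corollary}

\begin{proof}
  We use the reduction noted in \cite[\S3]{hsuleary}.  If $e$ joins
  distinct vertices $v$ and $w$, then
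  $X(S_v)*_{X(S_e)}X(S_w)=X(S_v\cup_{S_e}S_w)$, where pairs contained
  in neither $S_v$ nor $S_w$ are labelled $\infty$.  So we may contract
  edges until one vertex is left, and $G$ then has the form
  \eqref{eq:G}.  Apply Theorem~\ref{multi} and intersect $G$ with
  $X(U)$.
\end{proof}

\begin{remark}
  The proof in \cite{hsuleary} first passes to a subgroup of index $k$,
  and embeds it using normal forms in auxiliary graphs of groups.  The
  larger system is glued together from $k$ copies of $S$; one has to
  choose $k$ from the orbit structure of the partial automorphism and
  prove that the labels are consistent.  The Coxeter case then calls on
  Tits' solution of the word problem.  None of these steps occurs below.
\end{remark}

\begin{remark}
  The work closest in spirit to ours is that of Tsipa \cite{tsipa} on
  linearity, where certain multiple HNN-extensions of right-angled
  Artin groups are treated by extending partial actions to permutations
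  of defining graphs.  Genevois \cite{genevois} virtually embeds
  certain graphs of graph products in graph products, and Abdenbi and
  Wise \cite{aw} extend partial local isometries of special cube
  complexes to automorphisms.  We claim no priority for the
  right-angled cases of Theorem~\ref{multi} and Corollary~\ref{graphs}.
\end{remark}

\section{Proofs}

We quote two standard facts, on which \cite{hsuleary} also relies.
\begin{enumerate}
\item[(a)] If $S$ is a subsystem of $T$, then the natural map
  $X(S)\rightarrow X(T)$ is injective.  See \cite{vdl,paris} for Artin
  groups and \cite[IV.1.8]{bourbaki} for Coxeter groups.
\item[(b)] A free product amalgamated over a common subgroup contains
  its two factors, and an HNN-extension contains its base group
  \cite[I.1]{trees}.
\end{enumerate}
By (a), a partial automorphism of $S$ induces an isomorphism between
subgroups of $X(S)$, so each stable letter in \eqref{eq:G} gives an
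HNN-extension in the usual sense.

\begin{lemma}\label{extend}
  Every Artin system $S$ is a subsystem of an Artin system $T$, with
  $L(T)=L(S)\cup\set{2,\infty}$, such that each partial automorphism of
  $S$ extends to an automorphism of $T$.
\end{lemma}

This is the edge-coloured version of Hrushovski's theorem on graphs
\cite{hrushovski,herwig}.  The proof we give is the construction of
Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite[\S3]{hkn},
rewritten with a finite cyclic group in place of $\zz/2$.

\begin{proof}
  Let $M=L(S)\cup\set{2,\infty}$.  Enlarging $S$, we may assume that
  $L(S)=M$.  Identify $M$ with the additive group $\zz/|M|$ by any
  bijection, and put $m(s,s)=0$.  Let $T$ be the finite set of pairs
  $(s,f)$, where $s\in S$ and $f:S\rightarrow M$ is any function, with
  labels
  \[
    \barm\bigl((r,f),(s,g)\bigr)=m(r,s)+f(s)+g(r).
  \]
  Identifying $s$ with $(s,0)$ makes $S$ a subsystem of $T$, and
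  $L(T)=M$.

  Let $\phi$ be a partial automorphism with domain $S'$.  Extend it to
  any permutation $\pi$ of $S$, order $S$ so that the elements of $S'$
  come first, and define functions $c_s:S\rightarrow M$ by
  \[
    c_s(r)=\begin{cases}
      m(r,s)-m(\pi r,\pi s)&\text{if $r<s$,}\\
      0&\text{otherwise.}
    \end{cases}
  \]
  Since $\phi$ preserves labels, $c_s=0$ for $s\in S'$.  Hence the
  permutation
  \begin{equation}\label{eq:sigma}
    \sigma(s,f)=\bigl(\pi s,\ (f+c_s)\circ\pi^{-1}\bigr)
  \end{equation}
  of $T$ extends $\phi$.  It preserves labels, because
  \begin{align*}
    \barm\bigl(\sigma(r,f),\sigma(s,g)\bigr)
    &=\bigl(m(\pi r,\pi s)+c_r(s)+c_s(r)\bigr)+f(s)+g(r)\\
    &=m(r,s)+f(s)+g(r)
  \end{align*}
  for all $(r,f),(s,g)\in T$.
\end{proof}

\begin{lemma}\label{absorb}
  Let a finite group $P$ act on an Artin system $T$, and put
  $B=X(T)\rtimes P$.  For $S'\subseteq T$ and $\sigma\in P$, let
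  \[
    H=\gen{B,t\mid t^{-1}st=\sigma(s)\quad(s\in S')}.
  \]
  Then the action of $P$ extends to an Artin system $U\supseteq T$,
  with every new pair labelled $2$ or $\infty$, such that $H$ embeds in
  $X(U)\rtimes P$ by a map that is the identity on $T$ and on $P$.
\end{lemma}

The change of stable letter in the proof is a standard device; see for
example \cite[Lem.~2.4]{minasyan}.  The new generators, and the use of
a product of two of them as a stable letter, are modelled on the
Coxeter case of \cite{hsuleary}.

\begin{proof}
  Let $E\le B$ be generated by $S'$, and put $u=t\sigma$.  As
  $\sigma(s)=\sigma s\sigma^{-1}$ in $B$, the relation
  $t^{-1}st=\sigma(s)$ says that $u$ commutes with $s$.  Thus
  $H=B*_E(E\times\gen{u})$, with $\gen{u}$ infinite cyclic.

  Let $D=X(\set{a,b})$ with $m(a,b)=\infty$, so that $D$ is $\zz*\zz$
  or $\zz/2*\zz/2$.  In both cases $ab$ has infinite order, and
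  $u\mapsto ab$ makes $E\times\gen{u}$ a subgroup of $E\times D$.  By
  (b),
  \[
    H\ \le\ H*_{E\times\gen{u}}(E\times D)\ =\ B*_E(E\times D).
  \]

  It remains to recognize the last group.  Let
  $U=T\sqcup\set{a_p,b_p: p\in P}$.  Give the pairs $\set{a_p,p(s)}$
  and $\set{b_p,p(s)}$ the label $2$, for $p\in P$ and $s\in S'$, and
  give all other new pairs the label $\infty$.  The action of $P$
  extends to $U$ by $q(a_p)=a_{qp}$ and $q(b_p)=b_{qp}$.  Now
  $X(U)\rtimes P$ is obtained from $B$ by adjoining the $a_p$ subject
  to
  \[
    qa_pq^{-1}=a_{qp},\qquad [a_p,\,psp^{-1}]=1,\qquad
    a_p^2=1\ \text{ if $X=W$}
  \]
  for $p,q\in P$ and $s\in S'$, and the $b_p$ subject to the same
  relations.  The first family of relations is equivalent to
  $a_p=pa_1p^{-1}$ ($p\in P$).  Use it to eliminate the $a_p$ with
  $p\ne1$; the other relations then become conjugates of those with
  $p=1$.  Do the same for the $b_p$.  What is left is a presentation of
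  $B*_E(E\times D)$, with $a=a_1$ and $b=b_1$.
\end{proof}

\begin{proof}[ of Theorem \ref{main}]
  By Lemma~\ref{extend}, $\phi_1$ extends to an automorphism $\sigma$
  of a system $T\supseteq S$ with $L(T)=L(S)\cup\set{2,\infty}$.  Let
  $P$ be the finite group $\gen{\sigma}$.  By (a), the group
  $B=X(T)\rtimes P$ contains $X(S)$.  So by (b) and Lemma~\ref{absorb},
  \[
    G\ \le\ G*_{X(S)}B
    \ =\ \gen{B,t_1\mid t_1^{-1}st_1=\sigma(s)\ \ (s\in S_1)}
    \ \le\ X(U)\rtimes P,
  \]
  where $L(U)=L(T)$.  The subgroup $G\cap X(U)$ has index at most $|P|$
  in $G$.
\end{proof}

\begin{proof}[ of Theorem \ref{multi}]
  Take $T$ from Lemma~\ref{extend}, extend each $\phi_i$ to an
  automorphism $\sigma_i$ of $T$, and let $P$ be the finite group
  generated by the $\sigma_i$.  Let $G_i$ be the extension of $X(S)$ by
  the first $i$ stable letters.  We construct systems $U_i\supseteq T$
  with $L(U_i)=L(T)$, to which the action of $P$ extends, and
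  embeddings of $G_i$ in $B_i=X(U_i)\rtimes P$ that are the identity on
  $S$.  By (a), we may start with $U_0=T$.  Given $U_{i-1}$, fact (b)
  shows that
  \[
    G_i\ \le\ G_i*_{G_{i-1}}B_{i-1}
    \ =\ \gen{B_{i-1},t_i\mid t_i^{-1}st_i=\sigma_i(s)\ \ (s\in S_i)},
  \]
  and Lemma~\ref{absorb} supplies $U_i$.  Take $U=U_n$.
\end{proof}

\section{An open question}

How large must the index be when there are many stable letters?
Suppose that $S$ is right-angled, with both labels present, and has $d$
elements.  The permutations \eqref{eq:sigma}, with $\pi$ and the $c_s$
arbitrary, form a group of order $d!\,2^{d^2}$, and this group contains
the $P$ constructed above.  So, whatever the value of $n$, a subgroup
of $G$ of index at most $d!\,2^{d^2}$ embeds in a right-angled $X(U)$.
We do not know whether this bound can be lowered to $2^{O(d\log d)}$.

\end{document}
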